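\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qst}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\Sh}[1]{\mathscr{#1}^{\mathrm{Sh}}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\nip}{\mathrm{NIP}}
\newcommand{\ntp}{\mathrm{NTP}_2}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\bd}{\operatorname{Bd}}
\newcommand{\inte}{\operatorname{Int}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}

\begin{document}
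\title[Quotients and locally compact groups]{Externally definable quotients and NIP expansions of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sa G$ be an $\nip$ expansion of a locally compact group which defines a basis for the topology.
Then $\Sa G$ defines a profinite subgroup $C$ with open normalizer $G'$ such that $G'/C$ is a Lie group, and a neighbourhood of the identity in $G'/C$ is a product of definable, definably ordered arcs.
It follows that Walsberg's theorem on generic local o-minimality of $\nip$ expansions of $(\R,<,+)$ by closed sets extends to locally compact groups with a definable compact exhaustion, with no order given in advance.
We also show that in a highly saturated $\nip$ structure, an equivalence relation which is $\bigwedge$-definable and externally definable has a uniformly definable basis, and every definable set in the quotient is constructible.
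This answers a question of Walsberg and removes a hypothesis from his theorem on such quotients.
\end{abstract}

\maketitle

\noindent The absence of the independence property is a combinatorial condition with geometric consequences.
Walsberg~\cite{W} proved that every $\nip$ expansion of $(\R,<,+)$ by closed sets is generically locally o-minimal.
He obtained this from a theorem on locally compact groups, and obtained that from a theorem on externally definable quotients.
The two general theorems have a much weaker conclusion than the special one, and the theorem on quotients carries an extra hypothesis.
In this paper we remove that hypothesis, and we extend generic local o-minimality to locally compact groups modulo a profinite subgroup.
\medskip

\noindent Let $\Sa M$ be a structure whose domain $M$ carries a topology.
A set is \textbf{constructible} if it is a boolean combination of closed sets.
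We call $\Sa M$ \textbf{strongly noiseless} if for all definable $X \subseteq Y \subseteq M^n$, either $X$ has interior in $Y$ or $X$ is nowhere dense in $Y$.
This holds when all definable sets are constructible.
The \textbf{open core} $\Sa M^\circ$ is the structure on $M$ generated by the closures of definable sets.
A \textbf{compact exhaustion} is a family of compact sets such that each compact set lies in one of them.
An expansion of an ordered real interval $I$ is \textbf{generically locally o-minimal} if for each definable $D \subseteq I$, the interior points and the isolated points of $D$ are together dense in $D$.
\medskip

\noindent The three theorems of \cite{W} mentioned above are as follows.
First, if an $\nip$ expansion $\Sa G$ of a locally compact group defines a basis and a compact exhaustion, then $\Sa G^\circ$ is strongly noiseless \cite[Theorem A]{W}.
Second, suppose that $E$ is a $\bigwedge$-definable and externally definable equivalence relation on a definable set $X$ in a highly saturated $\nip$ structure $\Sa N$, and that the Shelah expansion $\Sh N$ defines a basis for the logic uniformity on $X/E$.
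Then the structure induced on $X/E$ by $\Sh N$ is strongly noiseless \cite[Theorem B]{W}.
Third, the open core of an $\nip$ expansion of $(\R,<,+)$ is generically locally o-minimal \cite[Theorem C]{W}.
\medskip

\noindent There has been much progress since.
And\'ujar Guerrero~\cite{AG} shows that the open core of an $\ntp$ definably $\sigma$-compact uniform structure defines only constructible sets, and deduces generic local o-minimality for open cores of $\ntp$ definably complete expansions of ordered groups.
Hieronymi and Walsberg~\cite{HW} prove Miller's conjecture that the open core of an expansion of the real field which does not define $\Z$ is noiseless, and announce an extension to type A expansions of $(\R,<,+)$.
In these works a definable basis is assumed, and every result of o-minimal type starts from a given order.
We keep the assumption of $\nip$, and construct the orders and the basis.
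\medskip

\noindent A \textbf{definable arc} in a group is a definable set $I$ with a definable linear order, such that there is an order preserving homeomorphism $[-1,1] \to I$ taking $0$ to the identity.

\begin{thmA}
Suppose $G$ is a locally compact group and $\Sa G$ is an $\nip$ expansion of $G$ which defines a basis for the topology.
Then there is a definable profinite subgroup $C$ of $G$ such that:
\begin{enumerate}
\item the normalizer $G'$ of $C$ is open and $K := G'/C$ is a Lie group,
\item there are definable arcs $I_1,\ldots,I_n$ in $K$, where $n = \dim K$, such that multiplication maps $I_1 \times \cdots \times I_n$ homeomorphically onto a neighbourhood of the identity.
\end{enumerate}
We may take $C$ trivial if $G$ is a Lie group, and normal if $G$ is compact.
\end{thmA}

\noindent Theorem A needs no compact exhaustion, and $\Sa G$ need not be generated by closed sets.
We describe the proof when $G$ is a Lie group.
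Let $F$ be the closure of a definable open set.
If a one-parameter subgroup both entered and left $F$ near every point of some piece of the boundary, then the translates of $F$ would have the independence property.
So $F$ is generically monotone in every direction, and its boundary has a tangent hyperplane at a dense set of points.
We then show that no direction lies in all of these hyperplanes as $F$ varies.
This gives $n$ definable half-spaces in general position.
Any $n-1$ of their boundaries meet in an arc, and the remaining half-space orders it.
The closest earlier result on boundaries that we know is Simon's theorem~\cite{Simon} that a closed subset of a second countable locally compact group, whose translates have finite VC-dimension, has Haar null boundary.

\begin{thmB}
Suppose $\Sa N$ is a highly saturated $\nip$ structure and $E$ is a $\bigwedge$-definable equivalence relation on a definable set $X$.
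Then $E$ is externally definable if and only if $E$ has a subdefinable basis.
In this case:
\begin{enumerate}
\item $\Sh N$ defines a basis for the logic uniformity on $X/E$,
\item every $\Sh N$-definable subset of $(X/E)^n$ is a boolean combination of closed $\Sh N$-definable sets,
\item if $X/E$ is small, then the closed $\Sh N$-definable subsets of $(X/E)^n$ are exactly the images of the $\Sa N$-definable subsets of $X^n$.
\end{enumerate}
\end{thmB}

\noindent The first claim answers \cite[Question 4.9]{W}, which was left open there even for o-minimal $\Sa N$.
By (1) the basis hypothesis of \cite[Theorem B]{W} always holds, and (2) strengthens its conclusion.
When $X/E$ is small, constructibility can also be extracted from Hrushovski and Pillay's Borel definability of invariant types~\cite{HP}.
And\'ujar Guerrero~\cite{AG} has the related result that constructibility passes from an $\nip$ uniform structure to its Shelah expansion.
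\medskip

\noindent We now describe the consequences.
Theorem C reduces to \cite[Theorem C]{W} for expansions of $(\R,<,+)$.

\begin{thmC}
In the situation of Theorem A, suppose that $\Sa G$ also defines a compact exhaustion.
Then $K$ and the ordered arcs $I_i$ are interpretable in $\Sa G^\circ$, and the structure induced on each $I_i$ by $\Sa G^\circ$ is generically locally o-minimal.
If $K$ is compact and infinite, then the structure induced on $K$ by $\Sa G^\circ$ is bi-interpretable with a generically locally o-minimal expansion of $(\R,<)$.
\end{thmC}

\noindent Section~\ref{section:generic} shows that the exhaustion cannot be dropped.
Combining the three theorems gives an $\nip$ analogue of the o-minimal description of $G/G^{00}$ in \cite{HPP}.

\begin{thmD}
Suppose $\Sa N$ is a highly saturated $\nip$ structure, $G$ is a definable group, and $H$ is a normal subgroup of small index which is $\bigwedge$-definable and externally definable.
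Then $G/H$ has an $\Sh N$-definable profinite normal subgroup $C$ such that $K := (G/H)/C$ is a Lie group.
Either $K$ is finite, or the structure induced on $K$ by $\Sh N$ is bi-interpretable with a generically locally o-minimal expansion of $(\R,<)$.
If $G/H$ is a Lie group then we may take $C$ trivial.
\end{thmD}

\section{Notation and conventions}
\noindent ``Definable'' allows parameters, and we use imaginary sorts freely.
A family of sets is \textbf{subdefinable} if it is contained in a definable family, and \textbf{directed} if any two members are contained in a third.
We write $\cl$, $\inte$, $\bd$ for closure, interior, and boundary.
A set is \textbf{regular closed} if it is the closure of its interior.
Locally compact groups are Hausdorff.
Lie groups are real and may have any number of components.
References to \cite{W} follow the numbering of the arXiv version.
\medskip

\noindent A map $f$ between finite dimensional normed spaces is \textbf{strictly differentiable} at $0$, with derivative $A$, if $f(y) - f(z) = A(y-z) + o(|y-z|)$ as $y,z \to 0$.
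Such maps obey the chain rule.
If $A$ is invertible then $f$ is a homeomorphism between neighbourhoods of $0$ and $f(0)$, and its inverse is strictly differentiable at $f(0)$ \cite{Leach}.
\medskip

\noindent Suppose $\Sa N$ is highly saturated.
A set is \textbf{$\bigwedge$-definable} if it is the intersection of a small family of definable sets.
Let $E$ be a $\bigwedge$-definable equivalence relation on a definable set $X$.
The definable sets containing $E$ generate a uniformity on $X$, which induces the \textbf{logic uniformity} and the \textbf{logic topology} on $X/E$.
A \textbf{subdefinable basis} for $E$ is a subdefinable family of symmetric sets containing $E$, such that every definable set containing $E$ contains a member of the family.
In the topology on $X$, the open sets are the preimages of open subsets of $X/E$, and the interior of a definable $D \subseteq X$ is the union of the $E$-classes contained in $D$.
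We identify $(X/E)^n$ with the quotient of $X^n$ by the coordinatewise relation.
See \cite[Section 4]{W} for these matters.

\section{NIP}
\noindent Sets $D_1,\ldots,D_m$ are \textbf{independent} if all $2^m$ intersections of them and their complements are nonempty.
In an $\nip$ structure every definable family has finite VC-dimension, and there is a bound on the size of its independent subfamilies.
A subset of $N^n$ is \textbf{externally definable} if it is the trace of a set definable in an elementary extension of $\Sa N$, and $\Sh N$ is the expansion of $\Sa N$ by all such sets.
Fact~\ref{fact:shelah} is due to Shelah~\cite{Shelah}, and Fact~\ref{fact:cs} to Chernikov and Simon~\cite[Corollary 9]{CS}.

\begin{fact}
\label{fact:shelah}
If $\Sa N$ is $\nip$ then $\Sh N$ is $\nip$, and every $\Sh N$-definable set is externally definable in $\Sa N$.
\end{fact}

\begin{fact}
\label{fact:cs}
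Suppose $\Sa N$ is $\nip$ and $Y$ is externally definable.
There is a definable family $(D_b)$ such that for each finite $A \subseteq Y$ we have $A \subseteq D_b \subseteq Y$ for some $b$.
\end{fact}

\noindent We also use Haussler's packing bound~\cite{Haussler}.

\begin{fact}
\label{fact:haussler}
Let $\mu$ be a probability measure and $\Cal D$ be a family of measurable sets of VC-dimension at most $d$.
A subfamily whose distinct members $D,D'$ satisfy $\mu(D \triangle D') \geq \eps$ has size $O(\eps^{-d})$ as $\eps \to 0$.
\end{fact}

\noindent The set $\Sigma$ in the next lemma is arbitrary, and we will apply it to sets which are not known to be definable.

\begin{lemma}
\label{lem:split}
Let $\Cal D$ be a family of subsets of a topological space $S$ whose independent subfamilies have bounded size.
Suppose $\Sigma \subseteq S$ and $O$ is an open set meeting $\Sigma$.
Then there are open $O_1,\ldots,O_k \subseteq O$, each meeting $\Sigma$, such that for every $D \in \Cal D$ some $\Sigma \cap O_i$ is disjoint from $\inte D$ or from $\inte(S \setminus D)$.
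\end{lemma}

\begin{proof}
Write $D^1 = D$ and $D^0 = S \setminus D$.
Take $m \geq 0$ maximal such that there are $D_1,\ldots,D_m \in \Cal D$ for which all the sets $O \cap \bigcap_j \inte(D_j^{\eta_j})$, $\eta \in \{0,1\}^m$, meet $\Sigma$.
Let the $O_i$ be these $2^m$ sets.
\end{proof}

\section{Uniform separation}
\noindent \textbf{In this section $\Sa N$ is highly saturated and $\nip$, and $X$ is a definable set.}
A \textbf{pair} in $X$ is $A = (A^0,A^1)$ with $A^0,A^1 \subseteq X$.
We order pairs by coordinatewise inclusion.
For $\eta \in \{0,1\}^n$ put $A^\eta := A^{\eta_1} \times \cdots \times A^{\eta_n}$.
A set \textbf{separates} $A$ if it contains $A^1$ and is disjoint from $A^0$.
External separation of pairs was studied by Rideau and Simon~\cite{RS}.
We need separating sets which are internal and uniformly definable.

\begin{prop}
\label{prop:sep}
Let $\Cal P$ be a nonempty directed family of pairs in $X$, all separated by one externally definable set.
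Suppose $A^0$ and $A^1$ are $\bigwedge$-definable and externally definable for every $A \in \Cal P$.
Then there is a definable family of sets such that each $A \in \Cal P$ is separated by one of its members.
\end{prop}

\noindent We apply Lemma~\ref{lem:sep} twice.
The reduction step in its proof resembles that in the usual inductive proof of the Sauer--Shelah lemma.

\begin{lemma}
\label{lem:sep}
Let $\Cal P$ be a nonempty directed family of pairs in $X$, all separated by one externally definable set.
Then there are $A \in \Cal P$, $m \geq 0$, a definable set $Z$, and definable sets $R_\eta \subseteq X \times X^m \times Z$ for $\eta \in \{0,1\}^{m+1}$, such that the sets
$$ S^i := \{ (x,b) \in X \times Z : (x,u,b) \in R_{i\nu} \text{ for all } \nu \in \{0,1\}^m \text{ and } u \in A^\nu \}, \quad i = 0,1, $$
satisfy the following.
\begin{enumerate}
\item $S^0 \cap S^1 = \emptyset$.
\item For every $B \in \Cal P$ there is $b \in Z$ with $B^0 \times \{b\} \subseteq S^0$ and $B^1 \times \{b\} \subseteq S^1$.
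\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{$n$-scheme} consists of a definable set $Z$ and definable sets $R_\eta \subseteq X^n \times Z$, $\eta \in \{0,1\}^n$, with empty intersection.
It \emph{covers} a pair $B$ at $b \in Z$ if $B^\eta \times \{b\} \subseteq R_\eta$ for all $\eta$.
It is \emph{adequate} if it covers each member of $\Cal P$ at some $b$.

Let $\varphi(x,c)$ externally define a set separating all members of $\Cal P$, and let $n$ exceed the VC-dimension of $\varphi(x,y)$.
Let $Z$ be a point, and let $R_\eta$ be the set of $(x_1,\ldots,x_n) \in X^n$ for which there is $y$ such that $\varphi(x_j,y)$ holds exactly when $\eta_j = 1$.
The $R_\eta$ have empty intersection by the choice of $n$.
If $B \in \Cal P$ then $B^\eta \subseteq R_\eta$, as $c$ is a witness in an elementary extension.
So an adequate scheme exists.
No $0$-scheme is adequate, since its only set is empty.

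Fix an adequate $n$-scheme $(R_\eta)$ with $n$ minimal, and put $m = n-1$.
The sets
$$ R'_\nu := \{ (u,(x,b)) : (x,u,b) \in R_{0\nu} \cap R_{1\nu} \}, \quad \nu \in \{0,1\}^m, $$
form an $m$-scheme with parameter set $X \times Z$.
By minimality there is $A \in \Cal P$ which this scheme does not cover at any $(x,b)$.
This says exactly that $S^0 \cap S^1 = \emptyset$.
Given $B \in \Cal P$, take $B' \in \Cal P$ containing $A$ and $B$, and take $b$ at which $(R_\eta)$ covers $B'$.
If $x \in B^i$ and $u \in A^\nu$ then $(x,u) \in (B')^{i\nu}$, so $(x,u,b) \in R_{i\nu}$.
This gives (2).
\end{proof}

\noindent We now prove Proposition~\ref{prop:sep}.

\begin{proof}
Take $A,Z,S^0,S^1$ from Lemma~\ref{lem:sep}.
As $A^0,A^1$ are externally definable, $S^1$ is $\Sh N$-definable, hence externally definable by Fact~\ref{fact:shelah}.
As $A^0,A^1$ are $\bigwedge$-definable, the complement of each $S^i$ is a finite union of projections of $\bigwedge$-definable sets, hence $\bigwedge$-definable.

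Let $\Cal Q$ be the family of all pairs $Q$ in $X \times Z$ such that $Q^i$ is a definable subset of $S^i$ for $i = 0,1$.
It is directed and $S^1$ separates all its members.
Apply Lemma~\ref{lem:sep} to $\Cal Q$, obtaining disjoint $T^0,T^1 \subseteq X \times Z \times Z'$.
These sets are definable in $\Sa N$, because the pairs in $\Cal Q$ are.

Fix $B \in \Cal P$, and take $b$ with $B^i \times \{b\} \subseteq S^i$ for $i = 0,1$.
The set $B^i \times \{b\}$ and the complement of $S^i$ are disjoint and $\bigwedge$-definable.
By saturation there is a definable $Q^i$ with $B^i \times \{b\} \subseteq Q^i \subseteq S^i$.
Then $(Q^0,Q^1) \in \Cal Q$, so there is $b' \in Z'$ with $Q^i \times \{b'\} \subseteq T^i$ for $i=0,1$.
Hence $\{ x : (x,b,b') \in T^1 \}$ separates $B$.
These sets form a definable family as $(b,b')$ varies.
\end{proof}

\section{Proof of Theorem B}
\begin{proof}
Suppose $E$ has a subdefinable basis, given by instances of $\varphi(x,y)$.
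Then $\{ \varphi(e,y) : e \in E \} \cup \{ \neg\varphi(e,y) : e \in X^2 \setminus E \}$ is finitely satisfiable, so $E$ is externally definable.
(This direction is \cite[Lemma 4.3]{W}.)

Suppose $E$ is externally definable.
Apply Proposition~\ref{prop:sep} to the pairs $(X^2 \setminus U, E)$, where $U$ ranges over definable sets containing $E$.
They are all separated by $E$.
We obtain a definable family $(V_b)$ such that for each such $U$ we have $E \subseteq V_b \subseteq U$ for some $b$.
The sets $V_b \cap V_b^{-1}$ with $E \subseteq V_b$ form a subdefinable basis.
The condition $E \subseteq V_b$ is $\Sh N$-definable, which gives (1).
\medskip

\noindent For (2) and (3) we replace $X$ by $X^n$ and so assume $n = 1$.
Let $Y \subseteq X$ be an $\Sh N$-definable union of $E$-classes.
Consider the pairs $(A^0,A^1)$, where $A^1$ is a finite union of classes inside $Y$ and $A^0$ is a finite union of classes outside $Y$.
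By Fact~\ref{fact:shelah} and Proposition~\ref{prop:sep}, each is separated by a member of one definable family $\Cal D$.
Put
$$ Y_0 := X, \qquad Y_{k+1} := \cl(Y_k \cap Y) \cap \cl(Y_k \setminus Y). $$
These closed sets are $\Sh N$-definable by (1).
If $Y_m = \emptyset$ then $Y = \bigcup_{k < m} \big( Y_k \setminus \cl(Y_k \setminus Y) \big)$.
So for (2) it suffices to show that if $Y_m \neq \emptyset$ then $\Cal D$ has an independent subfamily of size $m$.

Write $D^1 = D$ and $D^0 = X \setminus D$.
We choose $D_1,\ldots,D_m \in \Cal D$ such that for all $k \leq m$ and $\eta \in \{0,1\}^k$, the open set $O_\eta := \bigcap_{j \leq k} \inte(D_j^{\eta_j})$ meets $Y_{m-k}$.
Suppose $D_1,\ldots,D_k$ have been chosen and $k < m$.
Each $O_\eta$ contains points $y_{\eta 1} \in Y_{m-k-1} \cap Y$ and $y_{\eta 0} \in Y_{m-k-1} \setminus Y$.
Let $D_{k+1} \in \Cal D$ contain the class of every $y_{\eta 1}$ and be disjoint from the class of every $y_{\eta 0}$.
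Then $y_{\eta i} \in O_{\eta i}$, as required.
\medskip

\noindent Now suppose $X/E$ is small and $Y$ is closed.
Each class outside $Y$ lies in a definable set disjoint from $Y$, so $X \setminus Y$ is a small union of definable sets.
Take $(D_b)$ from Fact~\ref{fact:cs}.
The condition $D_b \subseteq Y$ is a small conjunction of formulas in $b$.
By saturation some $D_b \subseteq Y$ meets every class in $Y$, so $D_b$ and $Y$ have the same image in $X/E$.
Conversely, the union of the classes meeting a definable set $D$ is the complement of $\inte(X \setminus D)$, so it is closed.
This proves (3).
\end{proof}

\section{Expansions of locally compact groups}
\noindent \textbf{In this section $G$ is a locally compact group, $\Sa G$ is an $\nip$ expansion of $G$ which defines a basis of open sets, and $\Cal U$ is the definable family of basic open sets containing $1$.}
So closures, interiors, and boundaries of definable sets are definable.
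We will need a case of the strong Baire category theorem \cite[Proposition 5.2]{W}, and include a short proof.

\begin{lemma}
\label{lem:baire}
If $\Cal A$ is a directed definable family of nowhere dense subsets of $G$, then $\bigcup \Cal A$ is nowhere dense.
\end{lemma}

\begin{proof}
Suppose $\bigcup \Cal A$ is dense in a nonempty open set $O$.
Apply Lemma~\ref{lem:split} with $\Sigma = G$ to the family $\{ AU : A \in \Cal A, U \in \Cal U \}$.
Some $A \in \Cal A$ meets every $O_i$.
Pick $y_i \in O_i \setminus \cl(A)$, and pick $U$ so small that no $y_i$ lies in $\cl(AU)$.
Then each $O_i$ meets both the open set $AU$ and the interior of its complement, a contradiction.
\end{proof}

\subsection{Splittings}
A \textbf{splitting} of $G$ consists of a compact subgroup $C$, a connected Lie group $L$, and a continuous homomorphism $\iota : L \to G$, such that $\iota(L)$ centralizes $C$ and $(l,c) \mapsto \iota(l)c$ is a local homeomorphism $L \times C \to G$.
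Then $\iota(L)C$ is an open subgroup, and $\iota(L)C/C$ is a Lie group of the same dimension as $L$.
Fact~\ref{fact:iwasawa} is the local splitting theorem, which comes from the work of Gleason, Yamabe, and Iwasawa; see \cite{Glushkov, MZ}.

\begin{fact}
\label{fact:iwasawa}
For every neighbourhood $W$ of $1$ there is a splitting with $C \subseteq W$.
\end{fact}

\noindent The next lemma says that $G$ is finite dimensional.
Bounding dimension by packing numbers is a familiar device, and we claim no novelty for this step.

\begin{lemma}
\label{lem:finite-dim}
There is a splitting in which $C$ is profinite.
\end{lemma}

\begin{proof}
Let $d$ be the VC-dimension of $\{ gU : g \in G, U \in \Cal U \}$.
We first show that $\dim L \leq d$ in every splitting.
Let $W$ be a compact symmetric neighbourhood of $1$ in $L$ such that $\iota$ is injective on $W^2$.
Fix a norm on the Lie algebra of $L$ such that $\exp$ is injective on the closed unit ball.
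Choose $U \in \Cal U$ so small that $B := W^2 \cap \iota^{-1}(U)$ has closure in the interior of $W$, and $B \cap \exp(v)B = \emptyset$ whenever $1/2 \leq |v| \leq 1$.
For $l$ near $1$ we have $lB = W \cap \iota^{-1}(\iota(l)U)$, so these sets form a family of VC-dimension at most $d$.

Let $\mu$ be left Haar measure on $L$ with $\mu(W) = 1$, and put $\rho(l) := \mu(B \triangle lB)$.
Then $\rho(l^k) \leq k\rho(l)$.
Given $0 < |v| \leq 1$, choose an integer $k$ with $1/2 \leq k|v| \leq 1$.
We get $\rho(\exp v) \geq 2\mu(B)/k \geq 2\mu(B)|v|$.
As $\mu(lB \triangle l'B) = \rho(l^{-1}l')$, our family has at least a constant times $\eps^{-\dim L}$ members at pairwise distance at least $\eps$.
So $\dim L \leq d$ by Fact~\ref{fact:haussler}.

Now take a splitting with $\dim L$ maximal, and put $G_1 = \iota(L)C$.
Let $(C',L',\iota')$ be another splitting, and put $G_1' = \iota'(L')C'$.
The Lie group $G_1/C$ has no small subgroups, so $C' \subseteq C$ whenever $C'$ is small enough.
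Then $G_1' \subseteq G_1$, since $L'$ is connected.
The map $G_1'/C' \to G_1/C$ is an open homomorphism of Lie groups and $\dim L' \leq \dim L$.
So its kernel $(C \cap G_1')/C'$ is discrete, and $C'$ is open in $C$.
By Fact~\ref{fact:iwasawa}, $C$ has arbitrarily small open subgroups.
\end{proof}

\noindent \textbf{For the rest of this section we fix a splitting with $C$ profinite, and $F$ is a definable regular closed subset of $G$.}
Let $\g$ be the Lie algebra of $L$, put $n = \dim \g$, and write $e^v$ for $\iota(\exp v)$.
The map $(v,c) \mapsto e^v c$ is a homeomorphism from a neighbourhood of $(0,1)$ in $\g \times C$ onto a neighbourhood of $1$ in $G$.
We do not assume that any of these data are definable.

\subsection{Inward directions}
A \textbf{$v$-segment} is a path $t \mapsto xe^{tv}$ on a compact interval.
For open $O \subseteq G$, let $M(O)$ be the set of $v \in \g$ such that every $v$-segment in $O$ which begins in $F$ ends in $F$.
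This set grows as $O$ shrinks.
Put
$$ M(x) := \bigcup_{O \ni x} M(O), \qquad \Sigma := \{ x \in G : M(x) \neq \g \}. $$
These objects depend on $F$.
The cones $M(x)$ play the role of tangent cones in the classical theory of contingents and paratingents.

\begin{lemma}
\label{lem:cone}
Let $O$ be open.
\begin{enumerate}
\item $M(O)$ is a closed convex cone.
\item If $v \in M(O)$, then a $v$-segment in $O$ which begins in $\inte F$ ends in $\inte F$.
\item If $-v \notin M(O)$, then some $v$-segment in $O$ begins outside $F$ and ends in $\inte F$.
\item $\Sigma$ is a closed subset of $\bd F$.
If membership in $F$, or in $\inte F$, fails to be locally constant along a segment at some point, then that point lies in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v_k \to v$, then a $v$-segment is a uniform limit of $v_k$-segments with the same initial point.
By the Lie product formula, a $(v+w)$-segment is a uniform limit of paths with the same initial point which are built from $v$-segments and $w$-segments.
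As $O$ is open and $F$ is closed, (1) follows.
For (2), move the initial point slightly.
For (3), take a $(-v)$-segment in $O$ from $F$ to $G \setminus F$, move its initial point into $\inte F$ using regularity, and reverse it.
Finally, $\g$ is finitely generated as a convex cone.
So $x \notin \Sigma$ if and only if $M(O) = \g$ for some open $O \ni x$.
Together with (2), this gives (4).
\end{proof}

\noindent Lemma~\ref{lem:key} is the main use of $\nip$.

\begin{lemma}
\label{lem:key}
Every open set $O$ meeting $\Sigma$ has open subsets $O_1,\ldots,O_k$, each meeting $\Sigma$, such that:
\begin{enumerate}
\item for every $g \in G$ there is $i$ such that $(\Sigma \cap O_i)g$ is contained in $F$ or disjoint from $\inte F$,
\item for every $v \in \g$ there is $i$ such that $v$ or $-v$ lies in $M(O_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:split}, applied to $\{ Fg^{-1} : g \in G \}$, gives (1).
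Suppose $v$ violates (2), and fix $i$.
Some $v$-segment in $O_i$ begins in $F$ and ends outside $F$.
Let $p_i$ be its last point in $F$.
By Lemma~\ref{lem:cone}(3), some $v$-segment in $O_i$ begins outside $F$ and ends in $\inte F$.
Let $q_i$ be its last point outside $\inte F$.
Then $p_i,q_i \in \Sigma \cap O_i$ by Lemma~\ref{lem:cone}(4).
For all small $t > 0$ and all $i$ we have $p_i e^{tv} \notin F$ and $q_i e^{tv} \in \inte F$.
So $g = e^{tv}$ violates (1).
\end{proof}

\noindent We say that $x \in \Sigma$ is a \textbf{smooth point} of $F$ if there is a nonzero linear form $\nu_x$ on $\g$ with
$$ \{ \nu_x > 0 \} \subseteq M(x) \subseteq \{ \nu_x \geq 0 \}. $$
We call $\nu_x$ a \textbf{normal} at $x$.
It is unique up to a positive scalar.

\begin{lemma}
\label{lem:smooth}
The smooth points are dense in $\Sigma$.
If $x$ is smooth, then every compact subset of $\{ \nu_x > 0 \}$ lies in the interior of $M(O)$ for some open $O \ni x$.
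If $w$ lies in the interior of $M(O)$, then $\nu_y(w) > 0$ for every smooth $y \in O$.
\end{lemma}

\begin{proof}
For each $v$, the set of $x \in \Sigma$ with $v \in M(x) \cup -M(x)$ is open in $\Sigma$, and it is dense in $\Sigma$ by Lemma~\ref{lem:key}.
Let $v$ range over a countable dense subset of $\g$.
Since $\Sigma$ is locally compact, the Baire category theorem gives a dense set of $x \in \Sigma$ such that $M(x) \cup -M(x)$ is dense in $\g$.
For such $x$, the proper convex cone $M(x)$ lies in a half-space $\{ \nu \geq 0 \}$.
It is then dense in $\{ \nu > 0 \}$, so by convexity it contains $\{ \nu > 0 \}$.

A compact subset of $\{ \nu_x > 0 \}$ lies in the interior of a cone generated by finitely many vectors from $\{ \nu_x > 0\}$.
This gives the second claim.
The third holds because $M(O) \subseteq \{ \nu_y \geq 0 \}$.
\end{proof}

\subsection{Flat points}
Let $\h \subseteq \g$ be the intersection of the kernels of all normals, at all smooth points, of all definable regular closed sets.
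Left translation does not change normals.
Right translation by $\iota(l)$ takes $v$-segments to $\operatorname{Ad}(l^{-1})v$-segments.
So $\h$ is $\operatorname{Ad}$-invariant, and is therefore an ideal.
We say that $x \in \Sigma$ is a \textbf{flat point} of $F$ if
$$ y \in F \iff y e^v c \in F $$
holds for all $y$ near $x$ and all $(v,c)$ near $(0,1)$ in $\h \times C$.
The same equivalence then holds for $\bd F$.

\begin{lemma}
\label{lem:flat}
The flat points form a dense open subset of $\Sigma$.
\end{lemma}

\begin{proof}
Openness is clear.
Let $O$ be an open set meeting $\Sigma$.
By Lemma~\ref{lem:smooth} we may shrink $O$ so that $M(O)$ has an interior point $w$.

We first treat $\h$.
Fix $v \in \h$ and take $O_1,\ldots,O_k$ from Lemma~\ref{lem:key}.
Each $O_i$ contains a smooth point $y$, and $\nu_y(v + sw) = s\nu_y(w) > 0$ for $s > 0$.
So $-(v+sw)$ lies in no $M(O_i)$, and hence $v + sw$ lies in some $M(O_i)$.
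The same $i$ occurs for a sequence of $s$ tending to $0$.
As $M(O_i)$ is closed, $v \in M(O_i)$.
Replace $O$ by this $O_i$, and repeat with $v$ running through a basis of $\h$ and its negatives.
We may thus assume that $\h \subseteq M(O)$.
\medskip

\noindent We now treat $C$.
Take new sets $O_1,\ldots,O_k \subseteq O$ from Lemma~\ref{lem:key}.
The cone $M(O_i)$ is proper and has $w$ in its interior, so $-w \notin M(O_i)$.
By Lemma~\ref{lem:cone}, some $w$-segment in $O_i$ begins outside $F$, passes through a point $x_i \in \Sigma$, and ends in $\inte F$.
Write it as $t \mapsto x_i e^{tw}$ for $t \in [-a_i,b_i]$.
There is an open $A_i \ni x_i$ such that for all $y \in A_i$, the segment $t \mapsto ye^{tw}$ on $[-a_i,b_i]$ lies in $O_i$, begins outside $F$, and ends in $\inte F$.
As $C$ is profinite, we may shrink the $A_i$ so that $A_i C' = A_i$ for all $i$, where $C'$ is an open subgroup of $C$.

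For $y \in A_i$ let $\tau(y)$ be the first time at which the segment through $y$ lies in $F$.
Then $ye^{\tau(y)w} \in \Sigma \cap O_i$.
Since $w \in M(O_i)$, we have $y \in F$ if and only if $\tau(y) \leq 0$.
Put
$$ C_i := \{ z \in C' : (F \cap A_i)z \subseteq F \}. $$
This is a closed submonoid of a compact group, hence a subgroup.

Fix $z \in C'$, and take $i$ from Lemma~\ref{lem:key}(1) with $g = z$.
We show that $z \in C_i$.
Recall that $z$ commutes with every $e^{tw}$.
If $(\Sigma \cap O_i)z \subseteq F$, then $\tau(yz) \leq \tau(y)$ for all $y \in A_i$, so $z \in C_i$.
Suppose instead that $(\Sigma \cap O_i)z$ is disjoint from $\inte F$.
If $y \in A_i \setminus F$, then $\tau(y) > 0$ and $yze^{\tau(y)w} \notin \inte F$, so $yz \notin \inte F$ by Lemma~\ref{lem:cone}(2).
Thus the open set $(A_i \setminus F)z$ is disjoint from $\inte F$, and hence from $F$.
It follows that $z^{-1} \in C_i$, and so $z \in C_i$.

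So $C'$ is the union of the closed subgroups $C_1,\ldots,C_k$.
Some $C_i$ therefore has interior and is open.
Together with $\h \subseteq M(O)$, this shows that $x_i \in O$ is flat.
\end{proof}

\noindent We call a point \textbf{good} if it is smooth and flat.
By Lemmas~\ref{lem:smooth} and~\ref{lem:flat} the good points are dense in $\Sigma$.

\begin{lemma}
\label{lem:equation}
Suppose $1$ is a good point of $F$ with normal $\nu$.
There is a real valued function $f$ on a neighbourhood of $0$ in $\g$, strictly differentiable at $0$ with derivative $\nu$, such that $f(0) = 0$ and for $(v,c)$ near $(0,1)$ in $\g \times C$ we have
$$ e^v c \in F \iff f(v) \geq 0, \qquad e^v c \in \bd F \iff f(v) = 0. $$
\end{lemma}

\begin{proof}
Put $F' := \{ v \in \g : e^v \in F \}$.
By flatness, $F$ corresponds to $F' \times C$ near $(0,1)$.
In particular $0 \in \bd F'$.
Fix a norm on $\g$.
We claim that for each $\eps > 0$ and all $y,z$ sufficiently near $0$,
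\begin{equation}
\label{eq:cone}
y \in F' \text{ and } \nu(z-y) \geq \eps|z-y| \quad \text{imply} \quad z \in F'.
\end{equation}
Indeed, $e^z = e^y e^v$ where $v = \log(\exp(-y)\exp(z)) = z - y + o(|z-y|)$ as $y,z \to 0$.
So $\nu(v) \geq \eps|v|/2$ for small $y,z$.
By Lemma~\ref{lem:smooth} all such $v$ lie in $M(O)$ for a single open $O \ni 1$, and the $v$-segment from $e^y$ to $e^z$ lies in $O$ for small $y,z$.
This proves the claim.

Fix $w$ with $\nu(w) = 1$, and write points of $\g$ as $u + sw$ with $u \in \ker \nu$.
Consider $\eps \leq 1/(2|w|)$.
By \eqref{eq:cone}, $F'$ is upward closed in $s$ near $0$, and $sw \in \inte F'$ for small $s > 0$.
Also $-sw \notin F'$ for small $s>0$, since otherwise \eqref{eq:cone} would give $0 \in \inte F'$.
So near $0$ we have $F' = \{ u + sw : s \geq h(u) \}$ for a function $h$ with $h(u) \to h(0) = 0$ as $u \to 0$.
Apply \eqref{eq:cone} to $y = u + h(u)w$ and $z = u' + (h(u) + 2\eps|u'-u|)w$.
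We get $h(u') \leq h(u) + 2\eps|u'-u|$ for all $u,u'$ sufficiently near $0$.
So $h$ is continuous near $0$ and strictly differentiable at $0$ with derivative $0$.
Take $f(u+sw) := s - h(u)$.
\end{proof}

\subsection{The normals span}

\begin{prop}
\label{prop:span}
There are definable regular closed sets $F_1,\ldots,F_n$, each having $1$ as a good point, whose normals at $1$ form a basis of the dual of $\g$.
Furthermore $C$ is definable.
\end{prop}

\begin{proof}
Suppose $v \notin \h$.
After possibly changing the sign of $v$, we have $\nu_x(v) > 0$ at a smooth point $x$ of some $F$.
By Lemma~\ref{lem:smooth}, $\nu_y(v) > 0$ at all smooth $y$ near $x$, and some of these are good.
So the normals at good points already have common kernel $\h$.
Put $m = n - \dim \h$.
After left translation we obtain $F_1,\ldots,F_m$, each having $1$ as a good point, whose normals $\nu_1,\ldots,\nu_m$ at $1$ have common kernel $\h$.
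Let $f_1,\ldots,f_m$ be given by Lemma~\ref{lem:equation}.

Let $\mathfrak m$ be a linear complement to $\h$, and use the chart $(u,v,c) \mapsto e^u e^v c$ near $(0,0,1) \in \mathfrak m \times \h \times C$.
By flatness, $e^u e^v c \in \bd F_j$ if and only if $f_j(u) = 0$.
Now $f_j(u) = \nu_j(u) + o(|u|)$, and $(\nu_1,\ldots,\nu_m)$ is injective on $\mathfrak m$.
So for small $u$, all the $f_j(u)$ vanish if and only if $u = 0$.
Hence, if $W$ is the closure of a sufficiently small member of $\Cal U$, then the definable set
$$ \Lambda := W \cap \bd F_1 \cap \cdots \cap \bd F_m $$
corresponds in this chart to a compact neighbourhood of $(0,1)$ in $\h \times C$.
Let $H$ be the connected Lie subgroup of $L$ with Lie algebra $\h$.
Then $\Lambda$ is the image of a compact neighbourhood of the identity under the continuous homomorphism $H \times C \to G$.
So for every $U \in \Cal U$, finitely many right translates of $\Lambda \cap U$ cover $\Lambda$.
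\medskip

\noindent Suppose towards a contradiction that $\h \neq 0$.
Choose $v \in \h$ such that $e^v \neq 1$ and $e^{tv} \in \Lambda$ for $|t| \leq 1$.
Let $F$ be the closure of a member of $\Cal U$, so small that $F \cap Fe^v = \emptyset$, and let $\Sigma$ be the set associated to this $F$.
For $y \in F$, the $v$-segment from $y$ to $ye^v$ leaves $F$, so it meets $\Sigma$.
Thus $F \subseteq \Sigma\Lambda$.
For $U \in \Cal U$ put
$$ D_U := \{ x \in G : x(\Lambda \cap U) \subseteq \bd F \}. $$
The sets $D_U\Lambda$ form a directed definable family.
Each is covered by finitely many right translates of $\bd F$, so each is nowhere dense.
By Lemma~\ref{lem:baire} their union is nowhere dense.
But every flat point of $F$ lies in some $D_U$, and the flat points are dense in $\Sigma$.
So the closure of this union contains $\Sigma\Lambda$, and hence contains $F$.
This is a contradiction, as $F$ has interior.

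So $\h = 0$ and $m = n$.
Then $\Lambda$ is a neighbourhood of $1$ in $C$.
Hence $C$ is a finite union of translates of $\Lambda$, and is definable.
\end{proof}

\section{Proof of Theorem A}
\begin{proof}
Take a splitting with $C$ profinite.
Proposition~\ref{prop:span} shows that $C$ is definable.
Its normalizer $G'$ is definable and contains the open subgroup $\iota(L)C$.
So $G'$ is open and $K = G'/C$ is a Lie group.

Replacing $C$ by an open subgroup gives another splitting, so any open subgroup of $C$ will serve equally well.
If $G$ is a Lie group then $C$ is finite, and we replace it by the trivial group.
Suppose $G$ is compact.
Then $G'$ has finite index, so $C$ has finitely many conjugates.
A profinite subgroup of $G'$ has finite image in $K$, so $C \cap gCg^{-1}$ is open in $gCg^{-1}$ for all $g$.
Conjugating, $g^{-1}Cg \cap C$ is open in $C$ for all $g$.
We replace $C$ by the intersection of its conjugates.
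\medskip

\noindent It remains to find the arcs.
The structure induced on $K$ is $\nip$ and defines a basis.
So we may assume that $G$ is a Lie group, $C$ is trivial, and $L$ is the identity component.
Take $F_1,\ldots,F_n$ from Proposition~\ref{prop:span}, with normals $\nu_1,\ldots,\nu_n$, and take $f_1,\ldots,f_n$ from Lemma~\ref{lem:equation}.
Let $v_1,\ldots,v_n$ be the basis of $\g$ dual to $\nu_1,\ldots,\nu_n$.
The map $\Phi = (f_1,\ldots,f_n)$ is strictly differentiable at $0$ with invertible derivative, so it has a local inverse.
Let $\mathbf e_i$ be the $i$th standard basis vector of $\R^n$, and put
$$ \gamma_i(t) := \exp \Phi^{-1}(t\mathbf e_i) \quad \text{for small } t. $$
Then $\log \gamma_i$ is strictly differentiable at $0$ with derivative $v_i$.
Hence, as $s,t \to 0$,
$$ \log\big(\gamma_i(s)^{-1}\gamma_i(t)\big) = (t-s)v_i + o(|t-s|), $$
and the value of $f_i$ at this point is $(t-s) + o(|t-s|)$.
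So there is $\delta > 0$ such that for $s,t \in (-\delta,\delta)$,
\begin{equation}
\label{eq:order}
s \leq t \iff \gamma_i(s)^{-1}\gamma_i(t) \in F_i.
\end{equation}
For a sufficiently small $U \in \Cal U$, the definable set $U \cap \bigcap_{j \neq i} \bd F_j$ equals $\gamma_i(T)$, where $T \subseteq (-\delta,\delta)$ is a neighbourhood of $0$.
By \eqref{eq:order} the natural order on $\gamma_i(T)$ is definable.
For small $r > 0$, the set $I_i := \gamma_i([-r,r])$ is an interval in this order, so it is a definable arc.

Finally, $(t_1,\ldots,t_n) \mapsto \log(\gamma_1(t_1) \cdots \gamma_n(t_n))$ is strictly differentiable at $0$, with invertible derivative $(t_1,\ldots,t_n) \mapsto \sum_i t_i v_i$.
So for small $r$, multiplication maps $I_1 \times \cdots \times I_n$ homeomorphically onto a neighbourhood of $1$.
\end{proof}

\section{Generic local o-minimality}
\label{section:generic}
\noindent We now prove Theorem C.
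The argument with Cantor sets is the one used over $(\R,<,+)$ in \cite[Section 2.3]{W}.

\begin{proof}
The following sets are closed and $\Sa G$-definable: the subgroups $C$ and $G'$, the graph of multiplication, and the preimages in $G$ and $G^2$ of the arcs and their non-strict orders.
So they are $\Sa G^\circ$-definable.
In the rest of this proof ``definable'' refers to $\Sa G^\circ$, which is strongly noiseless by \cite[Theorem A]{W}.
The quotient map $G' \to K$ is continuous and open, so the structure induced on $K$ is strongly noiseless too.

Let $D \subseteq I_i$ be definable, and suppose its interior and isolated points are not dense in it.
Intersecting with an open interval, we may assume that $D$ is nonempty and has no interior points and no isolated points.
Then $D$ is nowhere dense in $I_i$, so $P := \cl(D)$ is a Cantor set.
The points of $P$ which are isolated in $P$ from one side form a definable set, which is countable and dense in $P$.
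This contradicts strong noiselessness.
So the structure induced on $I_i$ is generically locally o-minimal.
\medskip

\noindent Suppose $K$ is compact and infinite, so that $n \geq 1$.
Remove the maximum of each $I_i$ and the minimum of $I_1$, and let $J$ be the ordered sum of what remains.
Then $(J,<)$ is interpretable in the structure induced on $K$, and is isomorphic to $(\R,<)$.
Let $\Sa J$ be the structure induced on $J$.
A definable subset of $J$ is a finite union of definable subsets of the arcs, so $\Sa J$ is generically locally o-minimal.

Let $B \subseteq K$ be the product of the arcs with their endpoints removed.
It is a neighbourhood of the identity, so finitely many translates $g_1B,\ldots,g_kB$ cover $K$.
Fix distinct $a_1,\ldots,a_k \in J$.
Send $g \in K$ to $a_j$ followed by the coordinates of $g_j^{-1}g$, where $j$ is least with $g \in g_jB$.
This is a definable injection $K \to J^{n+1}$.
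Since $K$ and $J$ both carry their full induced structures, they are bi-interpretable.
\end{proof}

\noindent We show that the compact exhaustion is needed.
Let $G = \R \times \Q$ with $\Q$ discrete, and let $\Sa G$ be the structure induced on $G$ by the $\nip$ structure $(\R,<,+,\Q)$.
Then $\Sa G$ defines a basis.
The set $\{ (q,q) : q \in \Q \}$ and the graph of $(t,q) \mapsto (t,0)$ are closed and definable.
So $\Sa G^\circ$ defines $\Q \times \{0\}$, which is dense and co-dense in every arc through the identity.
The subgroup $C$ is needed because of $\Q_p$, and the word ``generically'' is needed because of $(\R,<,+,\times,2^{\Z})$.
\medskip

\noindent Two things known over $(\R,<,+)$ are not established here for Lie groups.
One is that $\ntp$ suffices \cite{AG}; our proof of Lemma~\ref{lem:key} uses $\nip$ essentially.
The other is generic smoothness \cite[Section 10]{W}.

\begin{qst}
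Does Theorem A hold for $\ntp$ expansions?
If $G$ is a Lie group and $\Sa G$ is as in Theorem C, are the $C^k$-points dense in every $\Sa G^\circ$-definable subset of $G^m$?
\end{qst}

\section{Definable groups}
\noindent We now prove Theorem D.

\begin{proof}
With the logic topology, $G/H$ is a compact Hausdorff group.
The structure induced on it by $\Sh N$ is $\nip$ by Fact~\ref{fact:shelah}.
By Theorem B this structure defines a basis for the topology and is interdefinable with its open core.
It defines the compact exhaustion $\{ G/H \}$.
Apply Theorems A and C.
\end{proof}

\noindent Hrushovski and Pillay~\cite[Lemma 8.2, Remark 8.3]{HP} show that $G^{00}$ is externally definable when $G$ is definably amenable and $G/G^{00}$ is a Lie group.
So Theorems B and D give the following.

\begin{cor}
\label{cor:g00}
Suppose $\Sa N$ is highly saturated and $\nip$, $G$ is a definably amenable group, and $G/G^{00}$ is an infinite Lie group.
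Then $\Sh N$ defines a basis for the logic topology on $G/G^{00}$, and the structure induced on $G/G^{00}$ by $\Sh N$ is bi-interpretable with a generically locally o-minimal expansion of $(\R,<)$.
\end{cor}

\noindent Walsberg~\cite[Theorem 14.5]{W} proved this when $G/G^{00}$ is simple and centerless.
In that case the abstract group already interprets the real field, by Nesin and Pillay~\cite{NP}, and one obtains an expansion of that field.
Corollary~\ref{cor:g00} covers all compact Lie groups of positive dimension, including tori, where the abstract group interprets no infinite linear order.

\end{document}
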